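\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}

\title[Bifurcation and Morse index in genus three]{On bifurcation and Morse index\\ of triply periodic minimal surfaces of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}
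\subjclass[2020]{Primary: 53A10, 58J55; Secondary: 58E12, 14H42.}
\keywords{triply periodic minimal surfaces, Meeks family, H-family, bifurcation, Morse index, theta functions}

\begin{document}

\begin{abstract}
We prove that a surface of Meeks' five-parameter family, or of the H-family, is a bifurcation point if and only if it is degenerate. The degenerate Meeks surfaces form two smooth hypersurfaces, and the surfaces outside the Meeks family accumulate exactly on one of them. The main tool is a formula for the second variation of area in terms of Riemann's theta function. It also gives the sharp bound $4$ for the Morse index of a minimal immersion of genus three into a flat $3$-torus. The bound $3$ conjectured by Ejiri and Shoda holds on the Meeks family, and fails for immersions in general.
\end{abstract}

\maketitle

\section{Introduction}
A triply periodic minimal surface in $\R^3$ is the lift of a closed minimal surface embedded in a flat $3$-torus. Planes aside, the quotient has genus at least three. The case of genus three contains the classical surfaces of Schwarz and the gyroid of Schoen, and it has not been classified. The largest explicit family is the one found by Meeks \cite{Me}, which has five parameters up to rotations and homotheties. It contains the one-parameter families rPD, tP, tD and tCLP, but not the H-family.

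Translations account for three Jacobi fields, and a surface is called \emph{nondegenerate} if its nullity is exactly $3$. Koiso, Piccione and Shoda \cite{KPS} proved that nondegenerate surfaces are locally rigid, and that an odd jump of the Morse index along a path forces bifurcation. Using numerical computations of Ejiri and Shoda \cite{ES}, they found one bifurcation instant in the H-family and two in each of the families rPD, tP and tD. A second degenerate instant of the H-family, where the index jumps by two, was left undecided. Several of the branches were later constructed explicitly by Chen and Weber \cite{CW1} and by Chen \cite{Ch}. Chen and Weber \cite{CW1,CW2} also found two curves in the Meeks family which consist of limits of surfaces outside that family.

In this paper we prove the converse of the rigidity theorem on the whole Meeks family and on the H-family. We also describe all the surfaces of genus three that are close to a Meeks surface.

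As in \cite{KPS}, two embeddings in the same torus are \emph{congruent} if they differ by a reparameterization and a translation. A minimal embedding $x_0$ is a \emph{bifurcation point} if there are flat tori converging to that of $x_0$, and noncongruent minimal embeddings $x_n$, $y_n$ in the $n$-th torus, with both sequences converging smoothly to $x_0$. Given a path $s\mapsto x_s$, we say that $s=0$ is a \emph{bifurcation instant} if the $x_n$ can be taken on the path, with parameters tending to $0$.

\begin{mainA}
A surface of the Meeks family $\cM$, or of the H-family, is a bifurcation point if and only if it is degenerate. Moreover:
\begin{itemize}
\item[(a)] The degenerate Meeks surfaces form two nonempty smooth analytic hypersurfaces $\cD^+$ and $\cD^-$ of $\cM$, interchanged by conjugation. The nullity is $5$ on their intersection and $4$ elsewhere on them.
\item[(b)] A $C^1$ path in $\cM$ which is transversal to $\cD^+$ and to $\cD^-$ has a bifurcation instant at each of its degenerate points.
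\item[(c)] The surfaces of genus three outside $\cM$ accumulate on $\cM$ exactly along $\cD^-$. Near any point of $\cD^-$, the triply periodic minimal surfaces of genus three form two smooth analytic $5$-parameter families, namely $\cM$ and a second family which crosses $\cM$ along $\cD^-$.
\end{itemize}
\end{mainA}

Smoothness refers to the space of Weierstrass data of Section~\ref{sec:setup}, and parameters are counted modulo rotations and homotheties. Thus the curves of \cite{CW1,CW2} lie in a smooth set with four parameters, which we determine completely. Chen and Weber \cite{CW1} suggested that the set of surfaces outside $\cM$ is smooth; part (c) confirms this near $\cM$.

For the classical families we obtain the complete list of bifurcation instants.

\begin{mainB}
Each of the families H, rPD, tP and tD has exactly two degenerate instants, and all of these are bifurcation instants. At the instant of the H-family with nullity $4$, the only branch consists of rescaled H-surfaces. From the instant with nullity $5$ there issue three analytic branches, along which the rotational symmetry of order three is lost.
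\end{mainB}

The last assertion settles the case left open in \cite{KPS}, and the preceding one was conjectured there. For rPD, tP and tD the instants are those of \cite{KPS}, and what is new is a proof free of numerical computation. For the H-family we find explicit equations for the two instants. The only numerical input is the evaluation of five hypergeometric expressions at one point, to three decimals. The tCLP-family has no degenerate instant, by a theorem of Montiel and Ros \cite{MR}.

Both theorems depend on an upper bound for the Morse index. On numerical evidence, Ejiri and Shoda \cite{ES} proposed the ``one-two-three conjecture'': a closed oriented minimal surface of genus three immersed in a flat $3$-torus has index $1$, $2$ or $3$. Further computations, on a three-parameter family, are in \cite{ES2}.

\begin{mainC}
Every minimal immersion of a closed orientable surface of genus three into a flat $3$-torus has Morse index at most $4$, and the value $4$ is attained. On the Meeks family the index is at most $3$, and the sum of index and nullity is at most $6$.
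\end{mainC}

Let us comment on the proofs. The central step is Proposition~\ref{prop:formula}. For each line bundle $L$ of degree two without sections, it writes the second variation as the sum of a square, a quadratic form in one $2\times2$ matrix, and a negative multiple of the Hessian of $\log\|\theta\|^2$ at $L$. We then choose $L$ at or near a maximum of $\|\theta\|$. For a Meeks surface the maximum can be taken on a real subtorus of the Jacobian. This shows that each of two symmetry classes of variations contains at most one nonpositive eigenvalue. Theorem~A follows from this simplicity and a residue formula for the second derivative of the periods.

Several ingredients are known. The reduction of the index to a finite dimensional problem through the energy, and the Lagrangian nature of the period map, are due to Ejiri \cite{Ej}; see also \cite{EM,ES}. The theta function identities come from Fay \cite{Fay}, and Lemma~\ref{lem:rho} is a form of the classical matrix description of hyperelliptic Jacobians \cite{Mu}. The use of mixed boundary problems follows \cite{MR,Ro}, and the approximation by rational periods follows \cite{AP}. Abstract equivariant bifurcation criteria that allow even jumps are given in \cite{BPS}; we do not use them.

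Two natural statements remain unproved. We do not know whether \emph{every} degenerate surface of genus three is a bifurcation point; for instance, Theorem~A does not treat the deformations of the gyroid. Also, our examples of index $4$ are only known to be immersed. For embedded surfaces outside $\cM$ the one-two-three conjecture is still open, with $4$ as the only value left to exclude.

\section{The setup}\label{sec:setup}
\subsection{Notations and terminology}
Let $V$ be the space of complex polynomials of degree at most $8$. Let $\cP\subset V$ be the connected open set of those with eight distinct roots in the Riemann sphere, where $\infty$ is a root if the degree is $7$. We call these roots the \emph{branch values}. For $P\in\cP$, let $\Sigma$ be the Riemann surface $w^2=P(z)$, with hyperelliptic involution $\iota$, and set
\begin{gather*}
\phi=\big(1-z^2,\,i(1+z^2),\,2z\big),\qquad \omega=\phi\,\frac{dz}{w},\qquad x_P=\re\int\omega,\\
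N=\frac{(2\re z,\,2\im z,\,|z|^2-1)}{1+|z|^2}.
\end{gather*}
With the complex bilinear dot product, we have
\begin{equation}\label{eq:phi}
\phi\cdot N=0,\qquad \partial_{\bar z}N=\frac{\phi}{(1+|z|^2)^2},\qquad \phi(z)\cdot\phi(z')=-2(z-z')^2.
\end{equation}

Up to congruence, every minimal immersion of a closed oriented surface of genus three into a flat $3$-torus is $x_P$ for a unique $P\in\cP$, see \cite{Me}, and $P$ depends continuously on the immersion. Conversely, $x_P$ is such an immersion whenever its periods form a lattice. The conjugate surface corresponds to $-P$. Reversing the normal $N$ replaces $P$ by
\[P^*(z)=z^8\,\overline{P(-1/\bar z)}.\]
Hence $x_P$ and $x_{P'}$ can be congruent only if $P'\in\{P,P^*\}$.

We give $\Sigma$ the branched metric pulled back by $N$, with area element $dA=4(1+|z|^2)^{-2}dx\,dy$. The second variation of area in the direction $uN$ is
\[Q(u)=\int_\Sigma\big(|\nabla u|^2-2u^2\big)\,dA.\]
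This form, its index and its nullity are defined for every $P\in\cP$. By \emph{eigenvalues} we mean those of the Laplacian of this metric, so Jacobi fields have eigenvalue $2$. The words \emph{even} and \emph{odd} refer to $\iota$. Even functions are functions on the round sphere, and they contribute $1$ to the index and $3$ to the nullity.

\subsection{The period map}
For $P$ near a fixed $P_0$, choose $w$ continuously and identify the homology groups. Set
\[\Pi(P)=[\omega]\in H^1(\Sigma;\C^3),\qquad \Phi(P)=\re\Pi(P)\in H^1(\Sigma;\R^3).\]
Then $\Phi$ is an analytic map between spaces of real dimension $18$.

Suppose that $x_{P_0}$ is an embedding in a torus, and let $\Gamma\subset H_1(\Sigma;\R)$ be the kernel of $\Phi(P_0)$. A nearby torus is the image of the given one by a linear map $A$ close to the identity. The minimal embeddings in it that are close to $x_{P_0}$ are the $x_P$ with $P$ near $P_0$ and $\Phi(P)=A\,\Phi(P_0)$. So the surfaces near $x_{P_0}$ form the set
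\begin{equation}\label{eq:T}
\cT=\{P:\ \Phi(P)|_\Gamma=0\},
\end{equation}
and two of them lie in the same torus exactly when they have the same $\Phi$.

For $R\in V$ we have $d\Pi(R)=[-\frac12\phi R\,dz/w^3]$. If $d\Phi(R)=0$, let $X_R$ be the odd primitive of $\re(-\frac12\phi R\,dz/w^3)$, and put $u_R=X_R\cdot N$. The following is the correspondence of Montiel--Ros \cite{MR} and Ejiri--Kotani \cite{EK}.

\begin{lemma}\label{lem:jacobi}
The map $R\mapsto u_R$ is an isomorphism from $\ker d\Phi(P)$ onto the space of odd Jacobi fields.
\end{lemma}

\begin{proof}
The map $X_R$ is a branched minimal surface with normal $N$, so its support function $u_R$ solves the Jacobi equation, and $X_R=u_RN+\nabla u_R$. The function $u_R$ is bounded at the simple poles of $X_R$ because $\phi\cdot N=0$, so it extends smoothly. Conversely, let $u$ be an odd Jacobi field and $X=uN+\nabla u$. Then $\partial X$ is an odd meromorphic multiple of $\phi\,dz$, with at most double poles at the Weierstrass points and no others. Hence $X=X_R$ for some $R\in V$.
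\end{proof}

In particular $\Phi$ is injective near a nondegenerate surface, which is therefore not a bifurcation point, as proved in \cite{KPS}.

\subsection{The Meeks family}
Let $V_\R=\{R\in V:R^*=R\}$, a real form of $V$. The Meeks family is $\cM=\cP\cap V_\R$. For $P\in\cM$, the surface $x_P$ is embedded and triply periodic \cite[Theorem~7.1]{Me}. The antiholomorphic involution
\[\sigma(z,w)=(-1/\bar z,\,-\bar w/\bar z^4)\]
commutes with $\iota$ and satisfies $\sigma^*\omega=\bar\omega$ and $N\circ\sigma=-N$.

Let $\cF^\pm$ be the space of smooth odd functions with $u\circ\sigma=\mp u$. Let $\cD^\pm$ be the set of $P\in\cM$ for which $\cF^\pm$ contains a nonzero Jacobi field. Replacing $P$ by $-P$ replaces $\sigma$ by $\sigma\iota$, so conjugation interchanges the two signs.

Fix $P_0\in\cM$, and let $\Gamma^\pm\subset H_1(\Sigma;\R)$ be the $(\pm1)$-eigenspaces of $\sigma$. They are Lagrangian, since $\sigma$ reverses orientation. The holomorphic maps
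\[\alpha=-i\,\Pi|_{\Gamma^-},\qquad \beta=\Pi|_{\Gamma^+}\]
take values in $\C^9$ and are real on $V_\R$. Thus $\Gamma=\Gamma^-$ and $\Phi=(-\im\alpha,\re\beta)$. For $R_1,R_2\in V_\R$ we get
\begin{equation}\label{eq:split}
d\Phi(R_1+iR_2)=\big(-d\alpha(R_2),\,d\beta(R_1)\big).
\end{equation}
If $R^*=\pm R$, then $X_R\circ\sigma=\pm X_R$. So Lemma~\ref{lem:jacobi} identifies the Jacobi fields in $\cF^+$ with $\ker d\beta|_{V_\R}$, and those in $\cF^-$ with $\ker d\alpha|_{V_\R}$.

\section{The second variation}
\subsection{Theta functions}
Fix $P\in\cP$. Let $\cK$ be the canonical bundle and $H$ the hyperelliptic bundle, so that $H^2=\cK$. Let $v=(v_1,v_2,v_3)$ be a normalized basis of holomorphic differentials, and let $Y$ be the imaginary part of its period matrix. We identify $\Pic^2(\Sigma)$ with the Jacobian in such a way that Riemann's function $\theta$ vanishes at $L$ exactly when $h^0(L)>0$. The function
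\[f(e)=\log\|\theta\|^2(e)=\log|\theta(e)|^2-2\pi\,(\im e)^tY^{-1}(\im e)\]
is well defined on $\Pic^2(\Sigma)$. We write $f_{ij}$ for its holomorphic second derivatives, and $D^2f$ for its real Hessian. Thus
\begin{equation}\label{eq:hess}
D^2f(y,y)=2\re\sum f_{ij}y_iy_j-2\pi\,y^tY^{-1}\bar y .
\end{equation}

Let $E$ be the prime form, and $W=d_pd_q\log E$ the normalized bidifferential. Let $G\sim-\frac1{2\pi}\log\operatorname{dist}$ be the Green function of a smooth conformal metric. For $L$ represented by $e$, with $\theta(e)\ne0$, set
\[\Omega_L(p,q)=\frac{\theta(e+\int_q^pv)\,\theta(e-\int_q^pv)}{\theta(e)^2E(p,q)^2}.\]
We use two classical identities. The first is \cite[Corollary~2.12]{Fay}, and the second is the expression of the Schiffer kernel:
\begin{align*}
\Omega_L&=W+\sum\partial_i\partial_j\log\theta(e)\,v_i(p)v_j(q),\\
-4\pi\,\partial_p\partial_qG&=W-\pi\sum(Y^{-1})_{ij}\,v_i(p)v_j(q).
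\end{align*}
Since $f_{ij}=\partial_i\partial_j\log\theta+\pi(Y^{-1})_{ij}$, they combine to give
\begin{equation}\label{eq:fay}
-4\pi\,\partial_p\partial_qG=\Omega_L-\sum f_{ij}(L)\,v_i(p)v_j(q).
\end{equation}

As $h^0(L)=0$, the space $H^0(L\otimes H)$ has dimension two. If $p\neq\iota p$, the sections vanishing at $p$ and those vanishing at $\iota p$ are complementary lines in it. Let $\rho(p)$ be the projection onto the second line along the first. Then $\rho(p)+\rho(\iota p)=I$.

\begin{lemma}\label{lem:rho}
The matrix function $\rho$ is meromorphic, with at most simple poles at the Weierstrass points and no other poles. With $z=z(p)$ and $z'=z(q)$,
\[\Omega_L(p,q)=\tr\big(\rho(p)\rho(q)\big)\,\frac{dz\,dz'}{(z-z')^2}.\]
\end{lemma}

\begin{proof}
Take a basis $s_1,s_2$ of $H^0(L\otimes H)$, and put $[p,q]=s_1(p)s_2(q)-s_2(p)s_1(q)$. Then $\rho(p)s=s(p)\,[\,\cdot\,,\iota p]/[p,\iota p]$. The denominator is a section of a bundle of degree $8$, and it vanishes exactly at the eight Weierstrass points. So its zeros are simple, which proves the first claim. Also
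\[\tr\big(\rho(p)\rho(q)\big)=\frac{[p,\iota q]\,[q,\iota p]}{[p,\iota p]\,[q,\iota q]}.\]

Fix a generic $q$. Let $D$ and $D'$ be the unique effective divisors of $L(q)$ and of $\cK\otimes L^{-1}(q)$. As functions of $p$, the two factors in the numerator have divisors $\iota q+D$ and $\iota q+D'$; here we use $\iota^*L=\cK\otimes L^{-1}$. The zeros of $dz$ cancel those of $[p,\iota p]$. Hence the right side of the asserted identity has divisor $D+D'-2q$. By Riemann's vanishing theorem, so does the left side. Both have leading coefficient $1$ at $p=q$.
\end{proof}

\subsection{A formula for the second variation}
For a smooth real function $u$, define a $2\times2$ matrix $M_L(u)$ and three linear functionals $y_k$ on $H^0(\cK)$ by
\[M_L(u)=\int_\Sigma u\,\rho\,dA,\qquad y_k(\psi)=\frac14\int_\Sigma u\,\phi_k\,\frac{\psi}{dz}\,dA\quad(k=1,2,3).\]
The $y_k$ are tangent vectors to $\Pic^2(\Sigma)$, with coordinates $y_k(v_j)$. Let
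\[u\,dN=\chi=\chi_{\rm ex}+\chi_{\rm co}+\chi_{\rm h}\]
be the Hodge decomposition into exact, coexact and harmonic parts. Norms of $1$-forms are $L^2$ norms.

\begin{proposition}\label{prop:formula}
For every smooth $u$ and every $L\in\Pic^2(\Sigma)$ with $h^0(L)=0$,
\[Q(u)=\|d(uN)-2\chi_{\rm ex}\|^2-\frac1\pi\re\tr\big(M_L(u)^2\big)-\frac4\pi\sum_{k=1}^3D^2f(L)(y_k,y_k).\]
\end{proposition}

\begin{proof}
We have $\|\chi\|^2=2\int u^2dA$. Since $N\cdot dN=0$, we also have $\|d(uN)\|^2=\|du\|^2+\|\chi\|^2$ and $\langle d(uN),\chi_{\rm ex}\rangle=\langle d(uN),\chi\rangle=\|\chi\|^2$. Expanding the square gives
\begin{equation}\label{eq:hodge}
Q(u)=\|d(uN)-2\chi_{\rm ex}\|^2+2\|\chi_{\rm h}\|^2+2\big(\|\chi_{\rm co}\|^2-\|\chi_{\rm ex}\|^2\big).
\end{equation}

Let $b_k$ be the $(0,1)$-part of $\chi_k$. By \eqref{eq:phi}, $b_k=u\phi_k(1+|z|^2)^{-2}d\bar z$, so $y_k(\psi)=\frac i2\int\psi\wedge b_k$. As $\frac i2\int v_i\wedge\bar v_j=Y_{ij}$, it follows that
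\begin{equation}\label{eq:harm}
\|\chi_{\rm h}\|^2=4\sum_ky_k^t\,Y^{-1}\bar y_k.
\end{equation}

In a local coordinate $t$, write $b_k=\mathsf b_k\,d\bar t$. The divergence and the curl of $\chi_k$ are the real and imaginary parts of $4\,\partial_t\mathsf b_k$. Therefore, with Lebesgue measure in both variables,
\begin{align*}
\|\chi_{\rm co}\|^2-\|\chi_{\rm ex}\|^2&=-16\re\sum_k\iint G\;\partial_t\mathsf b_k(p)\,\partial_{t'}\mathsf b_k(q)\\
&=-16\re\sum_k\iint\partial_t\partial_{t'}G\;\mathsf b_k(p)\,\mathsf b_k(q).
\end{align*}
The last integral is a principal value. There is no term supported on the diagonal, since both derivatives are holomorphic ones.

Now insert \eqref{eq:fay} and Lemma~\ref{lem:rho}. By \eqref{eq:phi}, the sum over $k$ produces a factor $-2(z-z')^2$, which cancels the pole of $\Omega_L$. We obtain
\[\|\chi_{\rm co}\|^2-\|\chi_{\rm ex}\|^2=-\frac1{2\pi}\re\tr\big(M_L(u)^2\big)-\frac4\pi\re\sum_{k,i,j}f_{ij}\,y_k(v_i)\,y_k(v_j).\]
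Substitute this and \eqref{eq:harm} in \eqref{eq:hodge}, and use \eqref{eq:hess}.
\end{proof}

\begin{corollary}\label{cor:four}
For every $P\in\cP$, the index of $Q$ is at most $4$.
\end{corollary}

\begin{proof}
Choose $L$ where $f$ is maximal, so that $D^2f(L)\le0$. Then $Q(u)\ge0$ whenever $M_L(u)$ is skew-Hermitian in a fixed basis. This imposes four real linear conditions on $u$.
\end{proof}

\subsection{Meeks surfaces}
For Meeks surfaces, the real structure gives a much stronger conclusion.

\begin{proposition}\label{prop:simple}
Let $P\in\cM$. Each of $\cF^+$ and $\cF^-$ contains at most one eigenvalue $\le2$, counted with multiplicity.
\end{proposition}

\begin{proof}
By conjugation it suffices to treat $\cF^+$. Suppose that $Q\le0$ on a two-dimensional subspace $Z\subset\cF^+$.

\emph{Step 1: a real torus.} The map $\sigma$ induces an antiholomorphic involution $\sigma_*$ of the Picard variety, which fixes $H$. Let $T\subset\Pic^2(\Sigma)$ be the component of its fixed set through $H$. This is a totally real $3$-torus, so it is not contained in the theta divisor. Its tangent vectors are the functionals that are real on $\omega_1,\omega_2,\omega_3$, and we use these three values as coordinates.

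Let $L\in T$ with $h^0(L)=0$. Since tori are divisible, $L=H\otimes\xi^2$ with $\sigma_*\xi=\xi$. Hence $L\otimes H=\cK\otimes\xi\otimes\sigma_*\xi$. The divisor of $\omega_1$ is $\sigma$-invariant, so $L\otimes H$ is the bundle of a $\sigma$-invariant divisor. Thus $H^0(L\otimes H)$ has a basis of meromorphic functions with $s\circ\sigma=\bar s$. In this basis $\rho\circ\sigma=\bar\rho$.

For $u\in\cF^+$, it follows that $M_L(u)=i\,m_L(u)$ with $m_L(u)$ real. This matrix is traceless, because $u$ is odd and $\tr\rho=1$. Next, the matrix
\[\eta_{jk}(u)=y_k(\omega_j)=\frac14\int_\Sigma u\,\frac{\phi_j\phi_k}{w}\,dA\]
is symmetric and traceless. It is real, because $(\phi_j\phi_k/w)\circ\sigma=-\overline{\phi_j\phi_k/w}$. So the $y_k$ are tangent to $T$, and Proposition~\ref{prop:formula} gives
\begin{equation}\label{eq:real}
Q(u)\ge\frac1\pi\tr\big(m_L(u)^2\big)-\frac4\pi\tr\big(\eta(u)^2\,D^2(f|_T)(L)\big).
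\end{equation}

\emph{Step 2: $\eta$ is injective on $Z$.} Let $u\in Z$ with $\eta(u)=0$. The products $\phi_j\phi_k$ span the polynomials $F$ of degree at most $4$, so $\int uF/w\,dA=0$ for all such $F$. The entries of $\rho-\frac12I$ have the form $F/w$, so $M_L(u)=0$. Since $Q(u)\le0$, Proposition~\ref{prop:formula} forces $d(uN)=2\chi_{\rm ex}$.

The smooth Beltrami differential $\mu=uw(1+|z|^2)^{-2}d\bar z/dz$ satisfies $b=\mu\omega$. It annihilates the quadratic differentials $F\,dz^2/w^2$. It also annihilates $dz^2/w$, since $\int u\,dA=0$. These differentials span $H^0(\cK^2)$, so by Serre duality $\mu=\bar\partial\mathsf v$ for a smooth vector field $\mathsf v$ of type $(1,0)$. Put $g=\omega(\mathsf v)$. Then $g\cdot N=0$ and $\chi=\bar\partial g+\partial\bar g$, so $\chi_{\rm ex}=d\re g$. Hence $uN-2\re g$ is a constant vector $c$, and $u=c\cdot N$. This function is even, so $u=0$.

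\emph{Step 3: $f$ is not equal to a finite constant on any segment in $T$.} The map $\sigma_*$ preserves the theta divisor and the Hermitian form $Y^{-1}$. These determine $f$ up to an additive constant, so $f\circ\sigma_*=f$. Suppose that $f(L+ty)=C$ for all small real $t$, where $y\neq0$ is tangent to $T$. For small complex $t$, the function
\[f(L+ty)+2\pi\,(y^tY^{-1}\bar y)\,(\im t)^2\]
is harmonic, even in $\im t$, and equal to $C$ on the real axis. So it equals $C$ identically. As $e^f$ is real analytic, we conclude that $e^{f(L+isy)}\to0$ when $s\to\infty$. But a linear flow on a compact torus is recurrent, so $L+isy$ returns arbitrarily close to $L$ for arbitrarily large $s$. This is a contradiction.

\emph{Conclusion.} By Steps 2 and 3, Lemma~\ref{lem:hopf} applies to $f|_T$ and the plane $\eta(Z)$. It gives $L\in T$ at which the last term of \eqref{eq:real}, with its sign, is positive for all nonzero $u\in Z$. Symmetry of $m_L(u)$ is one linear condition, so it holds for some nonzero $u\in Z$. For this $u$ we have $\tr(m_L(u)^2)\ge0$, and so $Q(u)>0$. This contradicts the choice of $Z$.
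\end{proof}

\section{Linearization}
We now show that degeneracy on $\cM$ always unfolds to first order. Let $\langle\,\cdot\,,\cdot\,\rangle$ be the pairing on $H^1(\Sigma;\C^3)$ formed from the cup product and the dot product. After a rotation we may assume that $\infty$ is not a branch value.

\begin{lemma}\label{lem:cubic}
There is a constant $C\ne0$ such that, for all $R_1,R_2,R_3\in V$,
\begin{gather*}
\langle d\Pi(R_1),d\Pi(R_2)\rangle=0,\\
\langle d^2\Pi(R_1,R_2),d\Pi(R_3)\rangle=C\sum_{P(e)=0}\frac{R_1(e)R_2(e)R_3(e)}{P'(e)^4}.
\end{gather*}
\end{lemma}

\begin{proof}
Up to constant factors, the classes involved are represented by forms $\phi\,g\,dz$, with $g=R_j/w^3$ or $g=R_1R_2/w^5$. These forms are odd, with poles only at the Weierstrass points, so they have no residues. By the bilinear relations, the pairing of two of them is $\pm2\pi i$ times the sum of the residues of $(\int\phi g\,dz)\cdot\phi\,\tilde g\,dz$.

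Near a root $e$, expand $g$ in half-integer powers of $z-e$ and integrate term by term. By \eqref{eq:phi}, $(\int\phi g\,dz)\cdot\phi$ is $-4$ times the third primitive of $g$. In both cases $\tilde g$ starts with the power $-3/2$. If $g$ starts with the power $-3/2$, its third primitive starts with the power $3/2$, and there is no pole. If $g$ starts with $(z-e)^{-5/2}$, its third primitive starts with $\frac83(z-e)^{1/2}$. There is then a simple pole, whose residue is a fixed nonzero multiple of the product of the leading coefficients of $g$ and $\tilde g$.
\end{proof}

\begin{proposition}\label{prop:transverse}
At each $P_0\in\cD^+$, the map $d\beta$ has corank one, and the function $\det d\beta$ on $\cM$ has nonzero differential. The same holds for $\alpha$ at each $P_0\in\cD^-$.
\end{proposition}

\begin{proof}
By conjugation it suffices to treat $\beta$. By Proposition~\ref{prop:simple}, $\ker d\beta$ is spanned by one polynomial $R\in V_\R$. It is not a multiple of $P_0$, because $d\beta(P_0)=-\frac12\beta\ne0$ at $P_0$. So $R$ does not vanish at all the roots of $P_0$.

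The class $d\Pi(R)$ vanishes on the Lagrangian subspace $\Gamma^+$. Hence $\langle c,d\Pi(R)\rangle$ depends only on $c|_{\Gamma^+}$, and it defines a linear functional $\ell$ on the target of $\beta$. By Lemma~\ref{lem:cubic}, $\ell\circ d\beta=0$, while $\ell(d^2\beta(R,R'))\ne0$ for some $R'\in V$. By complex linearity we can take $R'\in V_\R$. Since the corank is one, the derivative of $\det d\beta$ in the direction $R'$ is a nonzero multiple of this number.
\end{proof}

\section{Bifurcation}
\subsection{The Meeks family}
By Proposition~\ref{prop:transverse}, $\cD^+$ and $\cD^-$ are smooth analytic hypersurfaces of $\cM$, given locally by $\det d\beta=0$ and $\det d\alpha=0$.

\begin{proposition}\label{prop:path}
Let $s\mapsto P_s$ be a $C^1$ path in $\cM$, transversal to $\cD^+$ and $\cD^-$, with $P_0$ degenerate. Then $s=0$ is a bifurcation instant.
\end{proposition}

\begin{proof}
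If $P_0\in\cD^+$, apply Lemma~\ref{lem:CR} to $\beta|_\cM$. If $P_0\notin\cD^+$, apply it to $\Phi$. In that case $d\Phi$ has corank one, and $\det d\Phi=\pm\det d\alpha\,\det d\beta$ along the path by \eqref{eq:split}. In both cases we get pairs $(P,s)$ tending to $(P_0,0)$, with $P\ne P_s$ and $\Phi(P)=\Phi(P_s)$. The two embeddings lie in the same torus. They are not congruent, since $P_s^*=P_s$.
\end{proof}

\begin{proposition}\label{prop:sheet}
Near $P_0\in\cM\setminus\cD^-$, the set $\cT$ of \eqref{eq:T} coincides with $\cM$. Near $P_0\in\cD^-$, it is the union of $\cM$ and a second analytic manifold of dimension $9$. The two meet exactly along $\cD^-$, and they are transversal inside a manifold of dimension $10$.
\end{proposition}

\begin{proof}
We have $\cT=\alpha^{-1}(\R^9)$. If $P_0\notin\cD^-$, then $\alpha$ is a local biholomorphism which restricts to a local diffeomorphism from $V_\R$ to $\R^9$. So $\cT=\cM$ near $P_0$.

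Let $P_0\in\cD^-$. After a real linear change in the target, there are holomorphic coordinates $(t,y)\in\C\times\C^8$ at $P_0$, real exactly on $V_\R$, in which $\alpha=(g(t,y),y)$. Write $t=t_1+it_2$. For real $y$ we have $\im g=t_2\,h(t_1,t_2,y)$, where $h$ is analytic, even in $t_2$, and equal to $\partial_tg$ at $t_2=0$. Thus, inside the manifold $\{y\in\R^8\}$, the set $\cT$ is the union of $\{t_2=0\}=\cM$ and $\{h=0\}$. By Proposition~\ref{prop:transverse}, $h|_\cM$ has zero set $\cD^-$ and nonzero differential there. The assertions follow.
\end{proof}

\subsection{The H-family}
The H-family is given by
\[P_c=z^4\,(2c-z^3-z^{-3}),\qquad c=\cosh\tau,\quad a=e^{-\tau/3}\in\left]0,1\right[,\]
where $a$ is the parameter of \cite{ES,KPS}. It is disjoint from $\cM$. With $\mathrm P$ and $\mathrm Q$ denoting Legendre functions, put
\[g_\nu=\mathrm P_{\nu-1/2}(c),\qquad h_\nu=\mathrm Q_{\nu-1/2}(c),\qquad k_\nu=h_\nu+h_{-\nu}.\]
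A prime denotes $d/dc$, a dot denotes $d/d\tau$, and $\ell[F]=\dot F/F$. Define
\[\delta_0=\ell[k_{1/3}]-\ell[g_0],\qquad \delta_1=\ell[k_{2/3}]-2\,\ell[g_{1/3}]+\ell[k_0].\]

\begin{proposition}\label{prop:H}
Each $\delta_j$ has exactly one zero $\tau_j>0$, and $\tau_1<\log4<\tau_0$. These are the only degenerate instants of the H-family, with nullity $4$ at $\tau_0$ and $5$ at $\tau_1$. Both are bifurcation instants, with branches as described in Theorem~B.
\end{proposition}

The zeros correspond to $a\approx0.49701$ and $a\approx0.71479$, the values found in \cite{ES}.

\begin{proof}
\emph{Step 1: symmetries.} Write $R=z^4\varrho$ with $\varrho=\sum_{|m|\le4}r_mz^m$, and let $\lambda=e^{2\pi i/3}$. The surface is invariant under a rotation of order three, a vertical reflection and a horizontal reflection. These act on $V$ by
\[r_m\mapsto\lambda^mr_m,\qquad r_m\mapsto\bar r_m,\qquad r_m\mapsto\bar r_{-m},\]
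and $\Phi$ is equivariant.

Suppose that $R\in\ker d\Phi$ changes sign under the horizontal reflection. Then $u_R$ vanishes over the equator. If $u_R\neq0$, then $|u_R|$ is a Dirichlet test function on a hemisphere with Rayleigh quotient $2$, hence a multiple of $|N_3|$. But $u_R$ vanishes at the poles, which are branch values. So $R=0$.

Let $V_0$ be the five-dimensional space where $r_m=r_{-m}$ is real. Write $V_0=V_1\oplus V_2$, according to whether or not $3$ divides $m$. The space $\{r_m=\bar r_{-m}\}$ is the sum of $V_1$, the line spanned by $\varrho=i(z^3-z^{-3})$, and three copies of the two-dimensional representation of the dihedral group. The line is an infinitesimal rotation of the surface, so it is not in $\ker d\Phi$. In the last summand, the vectors fixed by the vertical reflection form $V_2$. Hence the nullity is
\[3+\dim\ker d\Phi|_{V_1}+2\dim\ker d\Phi|_{V_2}.\]

\emph{Step 2: periods.} Put $z^3=e^\zeta$. Up to a real constant factor, $d\Pi(R)$ is the class of
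\[\big(z^{-1}-z,\ i(z^{-1}+z),\ 2\big)\,\varrho\,(c-\cosh\zeta)^{-3/2}\,d\zeta.\]
Let $[F]$ denote a period of $F\,(c-\cosh\zeta)^{-3/2}d\zeta$. The corresponding real period vanishes exactly when
\begin{equation}\label{eq:cond}
\re[\varrho]=0\qquad\text{and}\qquad[z\varrho]=\overline{[z^{-1}\varrho]}.
\end{equation}

The homology is generated by the loops around the segments $\lambda^j[a,1/a]$ and $\lambda^j[0,a]$, together with their horizontal mirror images. Recall the formulas \cite[Chapter~14]{DLMF}
\[g_\nu=\frac1\pi\int_{-\tau}^{\tau}\frac{e^{\nu s}\,ds}{\sqrt{2c-2\cosh s}},\qquad h_\nu=\int_\tau^\infty\frac{e^{-\nu s}\,ds}{\sqrt{2\cosh s-2c}},\]
the second being continued analytically in $\nu$. Up to real constant factors independent of $m$, they give $[z^m]=\lambda^{jm}g'_{m/3}$ on loops of the first kind, and $[z^m]=i\lambda^{jm}h'_{m/3}$ on loops of the second kind.

Let $R\in V_0$. On loops of the first kind, the second condition in \eqref{eq:cond} holds identically, and the first gives the first set of equations below. On loops of the second kind, the first condition gives nothing new, because $h_\nu-h_{-\nu}=-\pi\tan(\pi\nu)g_\nu$. The second condition gives the second set:
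\[\sum_{m\equiv\kappa}r_m\,g'_{m/3}=0,\qquad\sum_{m\equiv\kappa}r_m\,k'_{(m+1)/3}=0\qquad(\kappa\in\Z/3\Z).\]
Since $g_\nu$ and $k_\nu$ are even in $\nu$, these are five equations, each of the form $AF'_{\nu-1}+BF'_\nu+CF'_{\nu+1}=0$:
\begin{itemize}
\item on $V_1$, $(A,B,C)=(r_3,r_0,r_3)$, and $F_\nu$ is $g_0$ or $k_{1/3}$;
\item on $V_2$, $(A,B,C)=(r_4,r_1,r_2)$, and $F_\nu$ is $k_{-2/3}$, $g_{-1/3}$ or $k_0$.
\end{itemize}
By the recurrences $F'_{\nu\pm1}=cF'_\nu+(\frac12\pm\nu)F_\nu$, each equation becomes
\[(cA+B+cC)\,F'_\nu+\tfrac12(A+C)\,F_\nu+(C-A)\,\nu F_\nu=0.\]
So, up to nonvanishing analytic factors, the determinants of the two systems are
\[\Delta_0=g_0\,k_{1/3}\,\delta_0,\qquad\Delta_1=k_{2/3}\,g_{1/3}\,k_0\,\delta_1.\]
The functions $g_0$, $g_{1/3}$, $k_0$ and $k_{1/3}$ are positive, so each system has corank at most one. At a zero of $k_{2/3}$, the determinant $\Delta_1$ is a nonzero multiple of $\dot k_{2/3}$, and does not vanish.

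\emph{Step 3: zeros.} By Legendre's equation, $\ell=\ell[F_\nu]$ satisfies
\begin{equation}\label{eq:ric}
\dot\ell=\nu^2-\tfrac14-\ell\coth\tau-\ell^2.
\end{equation}
As $\tau\to0$, we have $\ell[g_\nu]\to0$, $k_\nu\to+\infty$ and $\ell[k_\nu]\to-\infty$. We also have the series
\begin{align*}
g_\nu&={}_2F_1\big(\tfrac12-\nu,\tfrac12+\nu;1;-\sinh^2\tfrac\tau2\big),\\
h_\nu&=\sqrt\pi\sum_{n\ge0}\frac{(\frac12)_n}{n!}\,\frac{\Gamma(n+\nu+\frac12)}{\Gamma(n+\nu+1)}\,e^{-(2n+\nu+\frac12)\tau}.
\end{align*}
At $\tau=\log4$ they converge geometrically. They give $k_{2/3}<0$ and, to three decimals,
\begin{gather*}
\ell[k_{1/3}]=-0.259,\qquad\ell[g_0]=-0.158,\\
\ell[k_{2/3}]=0.301,\qquad\ell[g_{1/3}]=-0.086,\qquad\ell[k_0]=-0.533.
\end{gather*}
Thus $\delta_0$ and $\delta_1$ are both negative at $\log4$.

At a zero of $\delta_0$, equation \eqref{eq:ric} gives $\dot\delta_0=\frac19>0$. As $\tau\to\infty$, $\delta_0\to-\frac16+\frac12>0$. So $\delta_0$ has exactly one zero $\tau_0$, which is simple and larger than $\log4$.

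The series shows that $\ell[k_0]<-\frac12$. Also $\ell[g_{1/3}]>-\frac16$: at a first point of equality, \eqref{eq:ric} would give the positive derivative $\frac16(\coth\tau-1)$. Therefore, at every zero of $\delta_1$,
\[\dot\delta_1=\tfrac29-2\big(\ell[g_{1/3}]-\ell[k_0]\big)^2<0.\]
The function $F=k_{2/3}$ solves $(\dot F\sinh\tau)^{\cdot}=\frac7{36}F\sinh\tau$, so it has at most one zero. By the signs above it has one, at some $\tau_*<\log4$. On $\left]0,\tau_*\right[$, the function $\delta_1$ starts from $-\infty$ and can only cross zero downwards, so it has no zero. On $\left]\tau_*,\infty\right[$ it starts from $+\infty$. So it has exactly one zero $\tau_1$, which is simple and smaller than $\log4$.

\emph{Step 4: branches.} At nondegenerate instants $d\Phi$ is an equivariant isomorphism. Hence $\Phi$ maps open subsets of $V_0$ and $V_1$ into fixed subspaces of the same dimensions. Along the family, the Jacobians of these restrictions are $\Delta_0\Delta_1$ and $\Delta_0$, up to nonvanishing factors.

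At $\tau_0$, Lemma~\ref{lem:CR} applies both to $\Phi|_{V_1}$ and to $\Phi$, since $d\Phi$ is invertible on the other isotypic components. By uniqueness the two branches coincide. The elements of $V_1$ near $P_c$ are positive multiples of polynomials $P_{c'}$, so this branch consists of rescaled H-surfaces.

At $\tau_1$, apply Lemma~\ref{lem:CR} to $\Phi|_{V_0}$. This gives an analytic branch which leaves the family in a direction $R\in V_2$. Its points are therefore not invariant under the rotation. Rotating it gives two more branches in the same tori, with different directions.

In all cases the new embeddings are not congruent to those of the family in the same torus, because $P_c^*$ is not close to $P_c$.
\end{proof}

\section{Proof of Theorems A, B, and C}
\begin{proof}[Proof of Theorem~B]
The H-family is covered by Proposition~\ref{prop:H}. The other families lie in $\cM$. They are given by
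\[z(z^3-a^3)(z^3+a^{-3})\quad(a>0),\qquad\qquad\pm(z^8+az^4+1)\quad(a>2),\]
for rPD and for tP, tD respectively; set $n=3$ in the first case and $n=4$ in the second. By \cite[\S5]{KPS}, an isolated degenerate instant across which the Morse index changes by an odd integer is a bifurcation instant. So it suffices to find all the odd eigenvalues $\le2$.

The maps $(z,w)\mapsto(\bar z,\bar w)$ and $(z,w)\mapsto(\lambda z,\lambda^2w)$, with $\lambda^n=1$, commute with $\sigma$. By Proposition~\ref{prop:simple}, these maps, as well as $\sigma$ and $\iota$, act by signs on any eigenfunction in $\cF^\pm$ with eigenvalue $\le2$. Such an eigenfunction therefore solves a mixed Dirichlet--Neumann problem on a fundamental domain for the reflections. The two lifts of a reflection differ by $\iota$, so the boundary condition changes type at each branch value along a mirror. Conversely, a solution of such a mixed problem extends by reflection to an odd eigenfunction. The first eigenvalue of a mixed problem depends continuously on the Dirichlet arcs, and each eigenvalue increases strictly with them.

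\emph{The rPD-family.} The domain is the lune $0\le\arg z\le\pi/3$. Its vertices are branch values, and there is one more on each side. There are two mixed problems. One has Dirichlet set $[0,a]\cup e^{i\pi/3}[1/a,\infty]$, and the other has the complementary arcs. Their first eigenvalues are $\mu(a)$ and $\mu(1/a)$, where $\mu$ increases strictly from $0$ to $12$. Their second eigenvalues exceed the second Neumann eigenvalue of the lune, which is $2$.

Cutting the lune along the equator, with Neumann conditions on the cut, gives $\mu(1)\ge\frac{15}4$. So $\mu(a_*)=2$ for a unique $a_*$, and $a_*<1$. The degenerate instants are $a_*$ and $1/a_*$, and the index on the three complementary intervals is $2,1,2$.

\emph{The tP- and tD-families.} The domain is the triangle $0\le\arg z\le\pi/4$, $|z|\le1$. It has one branch value, on the side $\arg z=\pi/4$, at distance $\vartheta\in\left]0,\pi/2\right[$ from the pole; $\vartheta$ is a monotone function of $a$. A Dirichlet condition on the equator alone gives first eigenvalue $2$, and on the side $\arg z=0$ alone it gives $6$. As there is always a further Dirichlet arc, both of these sides must be Neumann.

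Two problems remain. Their Dirichlet arcs join the branch value to the pole and to the equator respectively. As $\vartheta$ grows, the first eigenvalue $\mu_1$ of the former increases from $0$ to $6$, and the first eigenvalue $\mu_2$ of the latter decreases from $6$ to $0$. The second eigenvalues are at least the second Neumann eigenvalue, which is $6$.

We claim that $\mu_1,\mu_2>2$ at $a=14$, where the branch values are the vertices of a cube; this is also contained in \cite{Ro}. A rotation of order three of the cube has a lift of order three. The lift permutes $\{\sigma,\sigma\iota\}$ by conjugation, so it commutes with $\sigma$. If $\mu_j\le2$, Proposition~\ref{prop:simple} shows that the rotation preserves the nodal set of the corresponding eigenfunction. But this nodal set consists of the diagonals of the two horizontal faces if $j=1$, and of the four vertical edges if $j=2$. Neither set is invariant, which proves the claim. So there are exactly two degenerate instants, one on each side of $a=14$, and the index is again $2,1,2$.
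\end{proof}

\begin{proof}[Proof of Theorem~A]
Part (a) follows from Propositions~\ref{prop:simple} and \ref{prop:transverse}. The hypersurfaces are nonempty because the rPD-family contains degenerate surfaces and conjugation interchanges $\cD^+$ and $\cD^-$. Parts (b) and (c) are Propositions~\ref{prop:path} and \ref{prop:sheet}. Through each degenerate point of $\cM$ there is a path transversal to both hypersurfaces, so each such point is a bifurcation point. For the H-family use Proposition~\ref{prop:H}. The converse was noted after Lemma~\ref{lem:jacobi}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The upper bounds follow from Corollary~\ref{cor:four} and Proposition~\ref{prop:simple}. It remains to construct an immersion of index $4$.

Let $\C/\Lambda$ be the hexagonal torus, and let $z:\C/\Lambda\to\C\cup\{\infty\}$ be the quotient by $\pm1$. The translations by half periods descend to a finite group of M\"obius maps, and we normalize $z$ so that these are rotations. Define $Q$ on $\C/\Lambda$ as before, using the pulled back metric, which has area $8\pi$. Let $\pm\kappa_1,\pm\kappa_2,\pm\kappa_3$ be the shortest vectors of the dual lattice, and put $c_j+is_j=e^{2\pi i\,\kappa_j\cdot x}$. Then
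\[Q(c_j)+Q(s_j)=\frac{8\pi^2}{\sqrt3}-16\pi<0.\]
The function $c_j$ descends to the sphere. It has mean zero, because a half period translation changes its sign. Hence $Q(c_j)\ge0$, and so $Q(s_j)<0$. The three functions $s_j$ belong to distinct characters of the group of half periods, so they are $Q$-orthogonal. Thus $Q$ is negative definite on a three-dimensional space of odd functions.

A logarithmic cutoff gives a space with the same property whose elements vanish over a small disc free of branch values. Add four new branch values in this disc. The double cover does not change outside the disc, so these functions become odd functions on a surface of genus three. Together with the constants, they show that the index is at least $4$ on a nonempty open set $U\subset\cP$.

The Jacobian of $\Phi$ is analytic, and it does not vanish at the nondegenerate surfaces found above. Since $\cP$ is connected, $\Phi$ is a local diffeomorphism at some point of $U$. Hence there is $P\in U$ all of whose real periods lie in $\mathbb Q^3$. These periods span $\R^3$, because the harmonic forms $\re\omega_j$ are linearly independent. So they form a lattice, and $x_P$ is the required immersion.
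\end{proof}

\section{Remarks on the degenerate surfaces}
\subsection{Meeks surfaces of nullity five}
The hypersurfaces $\cD^+$ and $\cD^-$ do intersect, so the value $5$ in Theorem~A(a) occurs. Consider the Meeks surfaces with branch values $\pm s^{\pm1}$ and $\pm it^{\pm1}$, where $0<s,t<1$. On the octant $0\le\arg z\le\pi/2$, $|z|\le1$, take the two mixed problems with Dirichlet sets
\[[0,s]\cup i[0,t]\qquad\text{and}\qquad[0,s]\cup i[t,1].\]
Their first eigenvalues $\mu_1$ and $\mu_2$ are continuous on $[0,1]^2$. A Dirichlet condition on exactly one full side gives the eigenvalue $2$. So $\mu_1+\mu_2-4$ is negative for $s=0$ and positive for $s=1$, while $\mu_1-\mu_2$ is negative for $t=0$ and positive for $t=1$. By the Poincar\'e--Miranda theorem, $\mu_1=\mu_2=2$ at an interior point. Reflection then gives two independent odd Jacobi fields.

\subsection{The branches of the H-family}
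The surfaces on the three branches at $\tau_1$ have the hexagonal lattices of the H-family, and each keeps one horizontal and one vertical mirror. They lie outside $\cM$, since they are close to an H-surface. It is natural to expect that they belong to the family oH of \cite{CW2}, but we have not proved this. Nor do we claim that there are no further branches at $\tau_1$.

\appendix
\section{Auxiliary results}
\subsection{A maximum principle}
The following variant of Hopf's argument was used in Proposition~\ref{prop:simple}.

\begin{lemma}\label{lem:hopf}
Let $f$ be real analytic on an open subset of $\R^3$. Suppose that $f$ attains its maximum, on a set that contains no segment. Let $Z$ be a two-dimensional space of traceless symmetric $3\times3$ matrices. Then there is a point at which $\tr(\eta^2D^2f)<0$ for all nonzero $\eta\in Z$.
\end{lemma}

\begin{proof}
The set of maximum points is real analytic, so near one of its points it is an analytic submanifold $S$. A surface with identically zero Gauss curvature contains segments. Hence $S$ is a point, a curve whose curvature is somewhere nonzero, or a surface whose Gauss curvature is somewhere nonzero. In each case the unit normals of $S$ fill an open subset of the sphere.

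A nonzero traceless symmetric matrix has kernel of dimension at most one. So the unit vectors annihilated by some nonzero $\eta\in Z$ form a semialgebraic set of dimension at most one. We can therefore choose $x_0\in S$, and a unit normal $n$ at $x_0$, with $\eta n\ne0$ for all nonzero $\eta\in Z$.

For small $r>0$, the closed ball with center $x_1=x_0+rn$ and radius $r$ contains no maximum point except $x_0$. Put $g(x)=e^{-\kappa|x-x_1|^2}-e^{-\kappa r^2}$. Then
\[\tr(\eta^2D^2g)=e^{-\kappa|x-x_1|^2}\big(4\kappa^2|\eta(x-x_1)|^2-2\kappa\tr\eta^2\big).\]
For large $\kappa$, this is positive for all nonzero $\eta\in Z$ on a small closed ball $B$ centered at $x_0$. At the points of $\partial B$ where $f$ is maximal, we have $g<0$. Hence, for small $\varepsilon>0$, the function $f+\varepsilon g$ is smaller on $\partial B$ than at $x_0$. At an interior maximum point it has nonpositive Hessian, and there $\tr(\eta^2D^2f)\le-\varepsilon\tr(\eta^2D^2g)<0$.
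\end{proof}

\subsection{Bifurcation from a simple zero of the Jacobian}
This is a finite dimensional case of the theorem of Crandall and Rabinowitz \cite{CR}.

\begin{lemma}\label{lem:CR}
Let $F$ be an analytic map between open subsets of $\R^n$, and let $s\mapsto P_s$ be a $C^1$ path. Suppose that $\ker dF(P_0)$ is the line spanned by $R$, and that $\det dF(P_s)$ has nonzero derivative at $s=0$. Then, near $(P_0,0)$, the solutions of $F(P)=F(P_s)$ with $P\ne P_s$ form one curve $(P(\varepsilon),s(\varepsilon))$, $\varepsilon\neq0$. It satisfies $s(\varepsilon)\to0$ and $P(\varepsilon)-P_{s(\varepsilon)}=\varepsilon R+o(\varepsilon)$, and it is analytic if the path is.
\end{lemma}

\begin{proof}
Choose coordinates $(t,y)\in\R\times\R^{n-1}$ in which $F=(g(t,y),y)$ and $\partial_t=R$ at $P_0$. Write $P_s=(t_s,y_s)$. The solutions are the points $(t_s+\varepsilon,y_s)$ with $\varepsilon\ne0$ and
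\[\int_0^1\partial_tg(t_s+r\varepsilon,y_s)\,dr=0.\]
At $\varepsilon=0$, the left side is $\det dF(P_s)$ times a nonvanishing factor. So the implicit function theorem gives $s$ as a function of $\varepsilon$.
\end{proof}

\end{document}
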